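\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Wr}{Wr}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[The Heun connection problem]{The Connection Problem for the Heun Equation Has No Closed-Form Solution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 33E30; 12H05, 33E10, 34M35, 34M40.}

\begin{abstract}
It is shown that Gauss's connection formula for the hypergeometric equation has no counterpart for the Heun equation. For every position of the fourth singular point, and all exponents outside two explicit discrete families, no connection coefficient satisfies an algebraic differential equation in the accessory parameter~$q$. This remains so if gamma functions of linear functions of~$\sqrt q$ are admitted as coefficients. In the two families a closed formula exists. It is also shown that the connection coefficients of the second-order Fuchsian equation with $n\ge4$ singular points, as functions of all $3n-6$ parameters, satisfy no algebraic partial differential equation, even over a field containing the gamma and generalized hypergeometric functions of all algebraic arguments. Hence the Heun coefficients cannot be built from these functions together with arbitrary analytic functions of five variables.
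\end{abstract}

\maketitle

\section{Introduction}

The method of Frobenius solves a Fuchsian differential equation near each of its singular points. To solve it globally, one must express the local solutions at one singular point in terms of those at another. For a second-order equation with three singular points, this connection problem was settled by Gauss. If $\theta_1,\theta_2,\theta_3$ are the exponent differences, suitably ordered and signed, then each connection coefficient is an elementary multiple of
\begin{equation}
\label{eq:gauss}
\frac{\Gamma(1+\theta_1)\,\Gamma(1+\theta_2)}
{\Gamma\bigl(\frac12(1+\theta_1+\theta_2+\theta_3)\bigr)\,
 \Gamma\bigl(\frac12(1+\theta_1+\theta_2-\theta_3)\bigr)}.
\end{equation}

With four singular points one has the Heun equation
\begin{equation}
\label{eq:heun}
D_x^2u+\left[\frac\gamma x+\frac\delta{x-1}+\frac\epsilon{x-a}\right]D_xu
+\frac{\alpha\beta x-q}{x(x-1)(x-a)}\,u=0,
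\end{equation}
where $\gamma+\delta+\epsilon=\alpha+\beta+1$. Its exponent differences at $0,1,a,\infty$ are $(\theta_1,\dots,\theta_4)=(1-\gamma,1-\delta,1-\epsilon,\alpha-\beta)$, and $q$ is the accessory parameter. Maier~\cite{Maier} tabulated the $192$ expressions for its eight Frobenius solutions, and pointed out that no general formula connecting those at different singular points had been found.

The general formulas now available all involve a limiting process. Sch\"afke and Schmidt~\cite{SS} obtained connection coefficients from the asymptotics of the Frobenius series. Bonelli, Iossa, Panea Lichtig and Tanzini~\cite{BILT} derived from conformal field theory an expression in terms of classical conformal blocks, and Lisovyy and Naidiuk~\cite{LN} proved one in terms of infinitely many continued fractions. Finite formulas for the monodromy, valid for all~$q$, are known in two cases:
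\begin{equation}
\label{eq:exceptional}
\text{all }\theta_i\in\Z+\tfrac12,
\qquad\text{or}\qquad
\text{all }\theta_i\in\Z\text{ and }\textstyle\sum_i\theta_i\text{ is odd}.
\end{equation}
The first is the finite-gap case, which goes back to Hermite and Darboux (see~\cite{Tak1}). The second was reduced to it by Takemura~\cite{Tak2}. Exponents satisfying~\eqref{eq:exceptional} will be called \emph{exceptional}. It is commonly believed that nothing similar is possible in general, because the Heun equation is not rigid; see, e.g., \cite[\S\,9]{CCT}. But the exceptional equations are not rigid either, and no proof seems to have been published.

In this paper we prove the impossibility, in two forms. Theorem~\ref{thm:A} concerns the dependence on $q$ alone, for \emph{every} fixed $a$ and \emph{every} fixed set of exponents. Unless the exponents are exceptional, no connection coefficient satisfies an algebraic differential equation in~$q$. This is an analogue of H\"older's theorem on the gamma function~\cite{Holder}. It continues to hold when gamma functions such as those in~\eqref{eq:gauss}, with arguments linear in~$\sqrt q$, are allowed in the equation. So the known solvable cases are the only ones.

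Theorem~\ref{thm:B} lets the singular points move, and excludes a much wider class of formulas. It applies to any number $n\ge4$ of singular points. For the Heun equation it says that a connection coefficient, as a function of $a,q,\alpha,\beta,\gamma,\delta$, satisfies no algebraic partial differential equation, even one whose coefficients involve $\Gamma$ and ${}_pF_q$ with arbitrary algebraic parameters and arguments. Consequently no supply of new special functions of five or fewer variables can yield a connection formula (Corollary~\ref{cor:closed}).

The two proofs are independent. The first uses the expansion of a connection coefficient for large~$q$. A differential equation would force an associated Borel transform to be holomorphic in some infinite sector. We show in \S\,\ref{sec:borel}, by approximating arbitrary directions with those of a period lattice, that one such sector already forces~\eqref{eq:exceptional}. The second proof uses the infinitely many branches that a connection coefficient acquires when the singular points are braided. We show in \S\,\ref{sec:braid} that their Taylor coefficients can obey no common algebraic relation.

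Confluent equations are not treated here. Nor is the arithmetic nature of the value of a connection coefficient at a single point of the parameter space.

\section{Basic Facts}
\label{sec:basic}

M\"obius and index transformations reduce a second-order Fuchsian equation with singular points $x_1=0$, $x_2=1$, $x_3,\dots,x_{n-1}$, $x_n=\infty$ to the form
\begin{equation}
\label{eq:fuchs}
D_x^2u+\left[\sum_{i=1}^{n-1}\frac{1-\theta_i^2}{4(x-x_i)^2}
+\frac{\Pi(x)}{\prod_{i=1}^{n-1}(x-x_i)}\right]u=0,
\qquad\deg\Pi\le n-3.
\end{equation}
The coefficient of $x^{n-3}$ in $\Pi$ is determined by the exponent differences $\theta_1,\dots,\theta_n$, and the others are accessory. The parameter space is $\mathcal P_n=\mathcal M_n\times\C^{n-3}\times\C^n$, where $\mathcal M_n$ is the space of positions of $x_3,\dots,x_{n-1}$. We assume $n\ge4$.

If $\theta_i$ is not a negative integer, there is a Frobenius solution $u_i\sim(x-x_i)^{(1+\theta_i)/2}$ at~$x_i$, resp.\ $u_n\sim x^{(1-\theta_n)/2}$ at infinity. The other one, $\tilde u_i$, is obtained by negating~$\theta_i$.

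\begin{definition}
A \emph{connection coefficient} is a Wronskian $W=\Wr(u_i,u_j)$, $i\ne j$, the two solutions being continued along a simple arc from $x_i$ to~$x_j$. It is understood that both solutions are defined.
\end{definition}

Since $\Wr(u_j,\tilde u_j)=\pm\theta_j$, the coefficients of $u_i$ in the basis $u_j,\tilde u_j$ are such Wronskians, divided by~$\pm\theta_j$. Those of~\eqref{eq:heun} differ from them by elementary factors independent of~$q$.

A \emph{curve} will mean an isotopy class of simple closed curves with at least two singular points on each side. The monodromy of~\eqref{eq:fuchs} lies in $SL(2,\C)$. Its trace along a curve $\sigma$ is denoted~$t_\sigma$, and its trace around $x_i$ is $-2\cos\pi\theta_i$. Two curves $\sigma,\tau$ are \emph{adjacent} if their geometric intersection number is~$2$. They then fill a four-holed sphere. Number its boundary traces $p_1,\dots,p_4$ so that $\sigma$ surrounds holes $1,2$ and $\tau$ surrounds holes $2,3$. The curves in it adjacent to $\sigma$ form a sequence $\tau_j$, with $\tau_0=\tau$, which the Dehn twist $T_\sigma$ shifts by two places. With $t=t_\sigma$ and $y_j=t_{\tau_j}$, Fricke's relations read~\cite{CL}
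\begin{gather}
\label{eq:cubic}
t^2+y_0^2+y_1^2+ty_0y_1=At+By_0+Cy_1+D,\\
\label{eq:rec}
y_{j+1}+ty_j+y_{j-1}=B\quad(j\text{ odd}),\qquad
y_{j+1}+ty_j+y_{j-1}=C\quad(j\text{ even}),
\end{gather}
where
\begin{gather*}
A=p_1p_2+p_3p_4,\qquad B=p_2p_3+p_1p_4,\qquad C=p_1p_3+p_2p_4,\\
D=4-p_1^2-p_2^2-p_3^2-p_4^2-p_1p_2p_3p_4.
\end{gather*}
One has $(A,B,C,D)=(0,0,0,4)$ exactly when the $p_i$ all vanish, or all equal $\pm2$ and have product $-16$ \cite[Thm.~D]{CL}. When $n=4$, this is condition~\eqref{eq:exceptional}.

Suppose $t=-\lambda-\lambda^{-1}\ne\pm2$. The solution of~\eqref{eq:rec} is $y_j=\bar y_j+Y\lambda^j+Y^*\lambda^{-j}$, with $\bar y_j$ of period~$2$. Write $\bar y=\bar y_0$ and $\kappa=YY^*$. Substitution in \eqref{eq:rec} and~\eqref{eq:cubic} gives
\begin{align}
\label{eq:ybar}
(4-t^2)\,\bar y&=2B-Ct,\\
\label{eq:kappa}
(4-t^2)^2\kappa&=(4-t^2)(D+At-t^2)+B^2+C^2-BCt\\
\nonumber
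&=(t^2-p_1p_2t+p_1^2+p_2^2-4)(t^2-p_3p_4t+p_3^2+p_4^2-4).
\end{align}
The first factor in the last line vanishes exactly when the monodromy matrices around holes $1,2$ have a common eigenvector, and similarly for the second.

Let $K$ be a field of functions of $d$ variables, closed under differentiation. A function $f$ is \emph{differentially algebraic} over $K$ if it and its partial derivatives are algebraically dependent over~$K$. Otherwise it is \emph{differentially transcendental}. The former holds if and only if the derivatives of order at most $r$ generate an extension of transcendence degree $O(r^{d-1})$. The differentially algebraic functions form a differential field, and a function differentially algebraic over that field belongs to it~\cite[chap.~II]{Kolchin}. The same terms apply to formal series.

The \emph{Borel transform} of a formal Laurent series $f=\sum_{j\ge-N}f_jk^{-j}$ is
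\[
\mathcal Bf(\xi)=\sum_{j\ge1}f_j\,\frac{\xi^{j-1}}{(j-1)!}.
\]
On series that are $O(1/k)$, it turns $\partial_k$ into multiplication by $-\xi$, and products into convolutions $(\varphi*\chi)(\xi)=\int_0^\xi\varphi(\zeta)\chi(\xi-\zeta)\,d\zeta$. Borel transforms will always be continued radially, and sectors in the $\xi$-plane have vertex $0$ and infinite radius. The series $f$ is \emph{summable} in the direction $\vartheta$ if $\mathcal Bf$ converges and extends, with at most exponential growth, to an open sector about $\arg\xi=-\vartheta$. The Laplace transform then yields its Borel sum, a function asymptotic to $f$ in a sector about $\arg k=\vartheta$. Summation is an injective homomorphism of differential rings, and it is compatible with convergent substitutions $k\mapsto k+c_0+c_1/k+\cdots$; see~\cite{Balser}.

\begin{definition}
A series is \emph{tame} if it is summable in a dense set of directions. The field $\mathcal F_\vartheta$ is the field of fractions of the Borel sums of those tame series that are summable in the direction~$\vartheta$.
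\end{definition}

Summability is an open condition on the direction. So the tame series form a differential ring, which contains the convergent series and is stable under $k\mapsto-k$.

\begin{example}
\label{ex:gamma}
Let $r(k)=c_1k+c_0+O(1/k)$ be convergent, with $c_1\ne0$. If $\re(c_1e^{i\vartheta})\ne0$, then $\Gamma(r(k))$ is differentially algebraic over~$\mathcal F_\vartheta$. Indeed, the reflection formula allows one to assume $\re(c_1e^{i\vartheta})>0$. By Binet's formula, $\log\Gamma(r)$ is then an elementary function of $r$ plus the Borel sum of Stirling's series, and that series is summable in all but two directions.
\end{example}

\section{Periods and Borel Transforms}
\label{sec:borel}

In this section $n=4$, and $a$ and the exponents are fixed. Choose a lattice $\Lambda$ such that $x=(\wp(z)-e_1)/(e_2-e_1)$ maps the four points $h_i$ of $\frac12\Lambda/\Lambda$ to $0,1,a,\infty$. The substitution $u=(dx/dz)^{1/2}\psi$ preserves Wronskians, and turns~\eqref{eq:fuchs} into
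\begin{equation}
\label{eq:elliptic}
\psi''=\bigl(\tfrac14k^2+V\bigr)\psi,\qquad
V(z)=\sum_{i=1}^4\bigl(\theta_i^2-\tfrac14\bigr)\wp(z-h_i),
\end{equation}
where $k^2$ is a polynomial of degree one in~$q$.

Curves correspond to pairs $\pm\omega$ of primitive vectors of~$\Lambda$. The curve is the image of a line parallel to $\omega$ that avoids~$\frac12\Lambda$, and its trace will be written~$t_\omega$. A basis $\omega,\omega'$ gives adjacent curves, and the $\tau_j$ correspond to the vectors $\omega'+j\omega$. Every simple arc between two singular points is isotopic to the image of a segment $[h,h+\omega/2]$, with $h\in\frac12\Lambda$ and $\omega$ primitive. Since $(dx/dz)^{1/2}$ changes sign along a curve, $-t_\omega$ is the trace of translation by $\omega$ on the solutions of~\eqref{eq:elliptic}.

Setting $\psi'/\psi=k/2+s$ gives the Riccati equation
\begin{equation}
\label{eq:riccati}
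s'+ks+s^2=V.
\end{equation}
It has a unique formal solution $\hat s=\sum_{j\ge1}s_j(z)k^{-j}$, and the $s_j$ are elliptic functions. Let $s_{\rm o},s_{\rm e}$ be the parts of $\hat s$ that are odd and even in~$k$. The odd part of~\eqref{eq:riccati} says that $s_{\rm e}=-\frac12\partial_z\log(1+2s_{\rm o}/k)$. Also $V$ is even about each $h\in\frac12\Lambda$, so by uniqueness $\hat s(2h-z,-k)=-\hat s(z,k)$. Thus $s_{\rm o}$ is even about each pole, and has no residues. The formal period
\[
\hat P_\omega(k)=\int_z^{z+\omega}\hat s\,dz=\int_z^{z+\omega}s_{\rm o}\,dz
\]
is therefore independent of the path, and \emph{additive} in $\omega\in\Lambda$. So is its Borel transform $b_\omega=\mathcal B\hat P_\omega$.

\begin{lemma}
\label{lem:strip}
There is a constant $K$ such that for every primitive $\omega$, the series $b_\omega$ converges and extends to the strip $\Sigma_\omega=\{\xi:|\im(\bar\omega\xi)|<1/K\}$, where it satisfies
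\begin{equation}
\label{eq:stripbound}
\log|b_\omega(\xi)|\le K|\omega|(1+|\xi|).
\end{equation}
Moreover, when $\re(k\omega)$ is sufficiently large,
\begin{equation}
\label{eq:floquet}
t_\omega=-2\cosh\bigl(\tfrac12k\omega+P_\omega\bigr),\qquad
P_\omega(k)=\int_0^{\omega\infty}e^{-k\xi}b_\omega(\xi)\,d\xi.
\end{equation}
\end{lemma}

\begin{proof}
The points of $\frac12\Lambda$ lie on equally spaced lines parallel to~$\omega$. Their spacing $4w$ is a constant divided by~$|\omega|$. Let $L$ be the line midway between two consecutive ones, and $U$ its $w$-neighborhood. On $U$ one has $|V|\le M$, with $M=O(|\omega|^2)$. On the convex set $\{(z,\xi):z\in U,\ z-\xi\in U\}$ define
\[
\varphi_0(z,\xi)=V(z-\xi),\qquad
\varphi_{m+1}(z,\xi)=-\sum_{i+j=m}\int_0^\xi(\varphi_i*\varphi_j)(z-\eta,\xi-\eta)\,d\eta,
\]
the convolution being in the second variable. By induction,
\[
|\varphi_m|\le c_mM^{m+1}\frac{|\xi|^{2m}}{(2m)!},
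\]
where $c_m\le4^m$ is the Catalan number. So $\varphi=\sum\varphi_m$ is holomorphic, has period $\omega$ in~$z$, and is bounded by $M\exp(2\sqrt M|\xi|)$. It satisfies
\[
(\partial_z+\partial_\xi)\varphi+\varphi*\varphi=0,\qquad\varphi(z,0)=V(z).
\]
Hence its Taylor series in $\xi$ is~$\mathcal B\hat s$, and its Laplace transform $s$ along $\R_+\omega$ is a periodic solution of~\eqref{eq:riccati}. Integrating $\varphi$ over a period of $L$ gives $b_\omega$ and the bound~\eqref{eq:stripbound}. The solution $\exp(kz/2+\int s\,dz)$ of~\eqref{eq:elliptic} has multiplier $\exp(k\omega/2+P_\omega)$, which gives~\eqref{eq:floquet}.
\end{proof}

Each $P_\omega$ is obtained by integrating in its own direction, so the $P_\omega$ need not be additive. The next proposition exploits this, and is the main step toward Theorem~\ref{thm:A}. No growth condition is assumed in it.

\begin{proposition}
\label{prop:sector}
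If for some primitive $\omega_0$ the function $b_{\omega_0}$ extends holomorphically to an open sector, then the exponents are exceptional.
\end{proposition}

\begin{proof}
Let $\Omega$ be the sector, narrowed so that it does not meet~$\R\omega_0$.

\emph{Step 1: every $b_\omega$ is holomorphic in~$\Omega$.} Let $\xi\in\Omega$. By Minkowski's convex body theorem there are primitive vectors $\omega_1$ with $|\im(\bar\omega_1\xi)|$ arbitrarily small. Choose one for which this is less than both $1/K$ and $|\im(\bar\omega_0\xi)|$. Then $\omega_1\ne\pm\omega_0$, and $[0,\xi]\subset\Sigma_{\omega_1}$. So both $b_{\omega_0}$ and $b_{\omega_1}$ continue along $[0,\xi]$. Every $b_\omega$ is a rational linear combination of these two.

\emph{Step 2: they grow at most exponentially in any closed subsector~$\Omega'$.} For $\xi\in\Omega$, let $N(\xi)$ be the norm of the $\R$-linear map $\C\to\C$ that extends $\omega\mapsto b_\omega(\xi)$, and put $v=\max(0,\log N)$. We claim that if $0<\varepsilon<1$ and the closed disk $\Delta$ with center $\xi$ and radius $\varepsilon|\xi|$ lies in~$\Omega$, then
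\begin{equation}
\label{eq:boot}
v(\xi)\le K'\,\frac{1+|\xi|}{\varepsilon}+\frac14\max_\Delta v,
\end{equation}
with $K'$ independent of $\xi$ and~$\varepsilon$.

There is an absolute constant $c>0$ with the following property. If a line passes within $c\varepsilon|\xi|$ of~$\xi$, but not through it, then in the part of $\Delta$ on the same side as $\xi$, the circular arc has harmonic measure at most $\frac14$ at~$\xi$. Any disk of a suitable fixed radius contains three non-collinear lattice points. Place such a disk on the ray through~$\xi$, at a distance from the origin equal to a large constant times~$1/\varepsilon$. One obtains independent primitive vectors $\omega,\omega'$, of length $O(1/\varepsilon)$, such that $\R\omega$ and $\R\omega'$ pass within $c\varepsilon|\xi|$ of~$\xi$.

On $\R\omega$ the bound~\eqref{eq:stripbound} holds, and on $\Delta$ one has $\log|b_\omega|\le\log|\omega|+v$. By the two-constants theorem,
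\[
\log|b_\omega(\xi)|\le O\bigl((1+|\xi|)/\varepsilon\bigr)+\tfrac14\max_\Delta v.
\]
(If $\xi\in\R\omega$, this is immediate.) The same holds for~$\omega'$. Since $|\im(\bar\omega\omega')|$ is at least the covolume of~$\Lambda$, one has $N(\xi)\le O(1/\varepsilon)\max(|b_\omega(\xi)|,|b_{\omega'}(\xi)|)$. This proves~\eqref{eq:boot}.

Now fix $\varepsilon\le\frac14$ so small that for each nonzero $\xi_0\in\Omega'$, the closed disk $\Delta_*$ of radius $4\varepsilon|\xi_0|$ about $\xi_0$ lies in~$\Omega$. Let $\xi_{j+1}$ maximize $v$ on the disk of radius $2^{-j}\varepsilon|\xi_j|$ about~$\xi_j$. Then $|\xi_j|\le2|\xi_0|$, and all these disks lie in $\Delta_*$, on which $v$ is bounded. Iterating~\eqref{eq:boot} gives
\[
v(\xi_0)\le\sum_{j\ge0}4^{-j}\,K'\,\frac{1+2|\xi_0|}{2^{-j}\varepsilon}=O(1+|\xi_0|).
\]

\emph{Step 3.} The interior of $\Omega'$ contains a basis $\omega,\omega'$ of~$\Lambda$. (Take a primitive $\omega$ in it, complete it to a basis, and add a large multiple of $\omega$ to the second vector.) By Step~2, the integrals in~\eqref{eq:floquet} for the vectors $\omega$ and $\omega'+j\omega$, $0\le j\le3$, can be rotated onto a common ray, for large $k$ in a suitable sector. Hence $P_{\omega'+j\omega}=P_{\omega'}+jP_\omega$. With $\lambda=\exp(k\omega/2+P_\omega)$, and $\lambda'$ defined similarly,
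\[
t=-\lambda-\lambda^{-1},\qquad y_j=-\lambda'\lambda^j-(\lambda'\lambda^j)^{-1}\quad(0\le j\le3).
\]
So the left sides of~\eqref{eq:rec} vanish, and the left side of~\eqref{eq:cubic} equals~$4$. Thus $B=C=0$ and $At+D=4$. Since $t$ is not constant, $(A,B,C,D)=(0,0,0,4)$.
\end{proof}

For an open sector $\Omega$, let $\mathcal R_\Omega$ be the set of Laurent series whose Borel transforms converge and extend to~$\Omega$. It is a differential ring containing $\C[k,k^{-1}]$.

\begin{proposition}
\label{prop:volterra}
Suppose that $\mathcal Bf$ converges, and that $f$ is annihilated by a nonzero differential polynomial with coefficients in~$\mathcal R_\Omega$. Then $\mathcal Bf$ continues along all but finitely many rays of~$\Omega$. In particular, it extends to an open sector.
\end{proposition}

\begin{proof}
Choose the polynomial $F$ to have least total degree. Then the series $a_i=\partial F/\partial f^{(i)}$, evaluated at~$f$, are not all zero. After multiplying $F$ by a power of~$k$, one has $\sum a_i\partial_k^i=p(\partial_k)+O(1/k)$, with $p$ a nonzero polynomial with constant coefficients.

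Write $f=f_N+k^{-N}g$, where $f_N$ is a Laurent polynomial and $g=O(1/k)$. The Taylor coefficients of $F$ at $f_N$ are $O(k^c)$, with $c$ independent of~$N$. So for large $N$ the equation $k^NF(f)=0$ becomes
\[
p(\partial_k)g=H(g,g',\dots),
\]
where $H$ is a polynomial whose coefficients lie in $\mathcal R_\Omega$ and are $O(1/k)$. (The constant term is $O(1/k)$ because all other terms are.) With $G=\mathcal Bg$, it follows that $p(-\xi)G$ is a finite sum of terms
\begin{equation}
\label{eq:terms}
\phi*(\xi^{i_1}G)*\dots*(\xi^{i_m}G),\qquad m\ge0,
\end{equation}
each $\phi$ being holomorphic in $\Omega$ and near~$0$.

Fix a ray of $\Omega$ that contains no nonzero root of $p(-\xi)$, and suppose $G$ continues along it up to and including a point $\xi_0\ne0$. It suffices to continue $G$ to~$2\xi_0$. Let $U$ be a convex neighborhood of $[0,\xi_0]$, so thin that $G$ is holomorphic on~$U$, each $\phi$ is holomorphic on $U+U$, and $p(-\xi_0-\eta)\ne0$ for $\eta\in U$. Write $\varphi^\sharp(\eta)=\varphi(\xi_0+\eta)$. If $\varphi,\chi$ are holomorphic on~$U$, then for small~$\eta$,
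\[
(\varphi*\chi)^\sharp(\eta)=(\varphi^\sharp*\chi)(\eta)+(\varphi*\chi^\sharp)(\eta)
+\int_\eta^{\xi_0}\varphi(\zeta)\chi(\xi_0+\eta-\zeta)\,d\zeta.
\]
The last term is holomorphic for all $\eta\in U$, because both arguments lie on the segment $[\eta,\xi_0]$. Applying this repeatedly to~\eqref{eq:terms} shows that near $\eta=0$,
\[
p(-\xi_0-\eta)\,G^\sharp=E+\sum_iE_i*\bigl((\xi_0+\eta)^iG^\sharp\bigr),
\]
with $E,E_i$ holomorphic on~$U$. This is a linear Volterra equation of the second kind for~$G^\sharp$. Its unique solution is holomorphic on~$U$, so $G$ continues to~$2\xi_0$.
\end{proof}

It remains to recover the period $\hat P_\omega$ from a single connection coefficient.

\begin{lemma}
\label{lem:W}
Let $W$ be a connection coefficient for the segment $[h,h+\omega/2]$, and $\theta,\theta'$ the exponent differences at its ends. As $k\to\infty$ in closed subsectors of $\re(k\omega)>0$,
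\begin{equation}
\label{eq:Wasym}
W\sim c\,k^{-\theta-\theta'}e^{k\omega/4}\,\hat G(k),\qquad
\frac{\hat G(k)}{\hat G(-k)}=\exp\hat P_\omega(k),
\end{equation}
where $c\ne0$ and $\hat G\in1+k^{-1}\C[[k^{-1}]]$. In the half-plane $\im(k\omega)\ge0$,
\begin{equation}
\label{eq:Wunif}
k^{\theta+\theta'}W=c\,e^{k\omega/4}+c'e^{-k\omega/4}+O\bigl(k^{-1}e^{|\re k\omega|/4}\bigr),\qquad c'\ne0.
\end{equation}
\end{lemma}

\begin{proof}
After a translation and rotation, $h=0$ and $\omega>0$. Write $V=\nu z^{-2}+V_0$ with $\nu=\theta^2-\frac14$. The function $V_0$ is even, and holomorphic near $(-\omega/2,\omega/2)$. Up to a constant factor, the Frobenius solution $\psi$ at $0$ is $z^{1/2+\theta}$ times an even function equal to $1$ at~$0$. If $V_0$ is deleted, it becomes the Bessel function
\[
v=\Gamma(1+\theta)(k/4)^{-\theta}z^{1/2}I_\theta(kz/2).
\]
Following Olver~\cite[chap.~12]{Olver}, seek $\psi$ in the form $Ev+Fv'$, with $E=\sum E_jk^{-2j}$, $F=\sum F_jk^{-2j}$, $E_0=1$, $F_0=0$. The conditions are
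\[
\tfrac12F_{j+1}'=V_0E_j-E_j''-2\nu z^{-1}(F_j/z)',\qquad 2E_j'=V_0F_j-F_j''.
\]
They determine odd functions $F_j$ and even functions $E_j$, holomorphic near $(-\omega/2,\omega/2)$, if one requires $E_j(0)+(\frac12+\theta)F_j'(0)=0$ for $j\ge1$.

Let $w$ be $\psi$ minus the sum of the terms with $j\le N$. Then
\[
w''-(\tfrac14k^2+V)w=\tfrac12k^{-2N}F_{N+1}'v,
\]
and $k^{2N}z^{-1/2-\theta}w$ is even and vanishes at~$0$. In the variable $\zeta=kz$, this function satisfies an inhomogeneous equation with a regular singular point at $0$, whose holomorphic data are uniformly bounded on $|\zeta|\le2$ for large~$k$. The divisors $4j(j+\theta)$, $j\ge1$, in its Frobenius recurrence are nonzero. So it is uniformly bounded, with its $\zeta$-derivative, on $|\zeta|\le1$. For real $z\ge1/|k|$ apply Gronwall's inequality, noting that $|k|^{-1}\int_{1/|k|}^z|V|$ is bounded. On compact subsets of $(0,\omega/2)$ this gives
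\[
w,\,w'=O\bigl(|k|^{c_0-2N}e^{z|\re k|/2}\bigr),
\]
with $c_0$ independent of~$N$, uniformly in $\arg k$.

Hankel's expansion of $I_\theta$ for $\re k>0$ reads $v\sim c_1k^{-\theta-1/2}e^{kz/2}\mathfrak h(kz)$. Here $c_1\ne0$, and $\mathfrak h(\zeta)=1+O(1/\zeta)$ is a formal series. Therefore
\[
\psi\sim c_1k^{-\theta-1/2}e^{kz/2}G_0(z,k),\qquad
e^{kz/2}G_0=(E+F\partial_z)\bigl(e^{kz/2}\mathfrak h(kz)\bigr).
\]
The series $G_0=1+O(1/k)$ has meromorphic coefficients, and satisfies $G_0(-z,-k)=G_0(z,k)$. Also $\partial_z\log G_0=\hat s$, since $e^{kz/2}G_0$ solves~\eqref{eq:elliptic} formally. So the part of $\log G_0$ that is odd in $k$ is the primitive $S_0$ of $s_{\rm o}$ that is odd about $z=0$.

In the same way, the Frobenius solution at $\omega/2$ is asymptotic to
\[
c_2k^{-\theta'-1/2}e^{k(\omega/2-z)/2}G_1(z,k),\qquad\partial_z\log G_1=\hat s(z,-k).
\]
The odd part of $\log G_1$ is $-S_1$, where $S_1$ is the primitive of $s_{\rm o}$ that is odd about~$\omega/2$. Since $S_0(\omega-z)=\hat P_\omega-S_0(z)$, one has $S_1=S_0-\frac12\hat P_\omega$.

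Taking the Wronskian gives the expansion in~\eqref{eq:Wasym}, with $\hat G=G_0G_1(1+2s_{\rm o}/k)$. The last factor is even in~$k$, so the odd part of $\log\hat G$ is $S_0-S_1=\frac12\hat P_\omega$, as required. For~\eqref{eq:Wunif}, use instead the form of Hankel's expansion valid for $0\le\arg\zeta\le\pi$, in which the leading terms of $I_\theta(\zeta)$ are $(2\pi\zeta)^{-1/2}(e^\zeta+ie^{i\pi\theta}e^{-\zeta})$.
\end{proof}

\section{Braid Orbits}
\label{sec:braid}

Now let $n\ge4$ be arbitrary, and let the singular points move. Let $X$ be the affine variety of $SL(2,\C)$ characters of the $n$-punctured sphere. Its coordinate ring is generated by the $t_\sigma$ and the traces around the punctures. Fixing the latter to be $p\in\C^n$ gives an irreducible subvariety $X_p$ of dimension $2n-6$ \cite{Whang}. The pure mapping class group $\Mod=\pi_1(\mathcal M_n)$ acts on $X$, preserving each~$X_p$.

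Where $t_\sigma\ne\pm2$, write locally $t_\sigma=-2\cosh\ell_\sigma$ and $\lambda=e^{\ell_\sigma}$. The \emph{twist flow} $\Phi_s$ conjugates a representation, on one side of~$\sigma$, by the matrix with eigenvalues $e^{\pm s/2}$ and the same eigenvectors as the matrix of~$\sigma$. Along this flow all traces are Laurent polynomials in~$e^s$. With a suitable choice of signs $T_\sigma=\Phi_{2\ell_\sigma}$, and $\Phi_s$ fixes $\lambda,\bar y,\kappa$ and multiplies $Y,Y^*$ by $e^s,e^{-s}$. The irreducible characters form a smooth open subset of~$X$. By a theorem of Goldman~\cite{Goldman86} (see~\cite{Lawton} for surfaces with boundary), it carries a $\Mod$-invariant algebraic Poisson bracket for which $\Phi_s$ is the Hamiltonian flow of~$\ell_\sigma$. In particular, $\{\ell_\sigma,t_\tau\}=Y-Y^*$ for adjacent $\sigma,\tau$.

\begin{definition}
\label{def:general}
A character is \emph{general} if for every ordered pair of adjacent curves, $\lambda$ is not a root of unity, $\kappa\ne0$, $Y\ne Y^*$, and $(\bar y,\kappa)\ne(0,1)$.
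\end{definition}

This excludes countably many Zariski closed sets. By~\eqref{eq:kappa}, a general character is irreducible, and none of its local monodromies is scalar.

Fix $d,r,N\ge1$. Let $R$ be the algebra of $r$-jets of functions at $0\in\C^d$, and $J$ the affine variety of $r$-jets of maps $(\C^d,0)\to X$. The \emph{base point} of a jet is its value at~$0$. Let $\mathcal G$ be a group with a homomorphism onto a subgroup of finite index in~$\Mod$, and a representation $\chi\colon\mathcal G\to GL(N,\C)$. It acts on $GL(N,\C)\times J$ by $g(M,\xi)=(\chi(g)M,g\xi)$. Let $Z$ be an irreducible closed subvariety invariant under this action. Flows and vector fields on $X$ will act on jets by composition, and trivially on the factor $GL(N,\C)$.

\begin{lemma}
\label{lem:twist}
If the value of $t_\sigma$ at the base point is not constant on~$Z$, then the twist flow of $\sigma$ preserves the part of $Z$ on which $t_\sigma\ne\pm2$.
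\end{lemma}

\begin{proof}
Choose $g\in\mathcal G$ with image $T_\sigma^m$, $m\ge1$. Let $E\subset\C^*$ be the countable group generated by the eigenvalues of~$\chi(g)$. It suffices to treat points $(M,\xi)\in Z$ at whose base point the value $\lambda_0$ of $\lambda$ has no positive power in~$E$, since these are dense. Let $f$ be a regular function vanishing on~$Z$. For $l\in\Z$, the jet of $\lambda^l$ is $\lambda_0^l$ times a polynomial in~$l$. Hence
\[
f\bigl(\chi(g)^lM,\ \Phi_sT_\sigma^{ml}\xi\bigr)=\sum_je^{js}\lambda_0^{2mjl}c_j(l),
\]
a finite sum, in which each $c_j(l)$ is a linear combination of sequences $l^i\eta^l$ with $\eta\in E$. At $s=0$ the sum vanishes for all~$l$. The cosets $\lambda_0^{2mj}E$ are disjoint, so each $c_j$ vanishes. Setting $l=0$ gives $f(M,\Phi_s\xi)=0$.
\end{proof}

\begin{proposition}
\label{prop:jets}
Let $z=(M,\xi)$ be a smooth point of $Z$ whose base point $\rho$ is general. Suppose that the differentials at $0$ of the jets $t_\sigma\circ\xi$ span the dual of\/~$\C^d$. Then for each curve~$\tau$, the set $\{t_\tau\circ\xi':(M,\xi')\in Z\}$ contains a nonempty open subset of~$R$.
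\end{proposition}

\begin{proof}
Call a local holomorphic function on $X$ \emph{admissible} at a smooth point of $Z$ if its Hamiltonian vector field is tangent to $Z$ near that point. The functions admissible at a point form a Lie algebra. Since $\rho$ is general, twisting it repeatedly along a curve adjacent to $\sigma$ gives infinitely many values of~$t_\sigma$. So by Lemma~\ref{lem:twist}, each $\ell_\sigma$ is admissible wherever it is defined.

\emph{Step 1: for each $\sigma$ and each $i\ge0$, some function admissible at $z$ has leading term $(d\ell_\sigma)^i$ at~$\rho$.} Let $\tau$ be adjacent to~$\sigma$. Over the smooth part of $Z$ on which $t_\sigma\ne\pm2$ and $\kappa\ne0$, the choice of $\lambda$ defines an unramified double cover. Let $Z'$ be a connected component of it. The flow $\Phi_s$ acts on~$Z'$, and carries a point above $z$ to points at which $|Y|$ is as large as desired, with $\bar y,\kappa$ unchanged. Near such a point, expanding $-2\cosh\ell_\tau=Y+\bar y+\kappa/Y$ gives, for $\re s>0$,
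\[
\ell_\tau\circ\Phi_s=s+\log(-Y)+e^{-s}H_1+e^{-2s}H_2+\cdots,
\]
where
\[
H_1=\bar y/Y,\qquad H_2=\bigl(\kappa-1-\tfrac12\bar y^2\bigr)/Y^2.
\]
The left side is admissible for every such~$s$, and tangency is a linear condition. So $H_1,H_2$ are admissible on an open subset of~$Z'$, and by analytic continuation on all of it. Since $\rho$ is general, one of them, $H_j$, is nonzero at~$\rho$.

Some element of $\mathcal G$ with image $T_\sigma^m$, $m\ge1$, preserves~$Z'$. It carries $H_j$ to $\lambda^{-2mj}H_j$. Taking its powers and forming linear combinations shows that
\[
\bigl(\lambda^{2mj}-\lambda(\rho)^{2mj}\bigr)^iH_j
\]
is admissible. Up to a nonzero factor, its leading term is $(d\ell_\sigma)^i$.

\emph{Step 2.} Let $\mathfrak g\subset\Sym(T_\rho^*X)$ be the graded space spanned by the leading terms of the functions admissible at~$z$. It is closed under the constant Poisson bracket defined at~$\rho$. Let $\mathcal V$ be the span of the~$d\ell_\sigma$. We claim that $\mathfrak g\supset\Sym\mathcal V$.

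Suppose $\mathfrak g$ contains $\Sym\mathcal V'$, for some subspace~$\mathcal V'$, and all powers of a covector $v$ with $\{\mathcal V',v\}\ne0$. The $u\in\mathcal V'$ with $\{u,v\}\ne0$ are dense, so their powers span $\Sym\mathcal V'$. For such~$u$,
\[
\{u^{i+1},v^{j+1}\}=(i+1)(j+1)\{u,v\}\,u^iv^j.
\]
Hence $\mathfrak g\supset\Sym(\mathcal V'+\C v)$. Now $\{\ell_\sigma,\ell_\tau\}(\rho)\ne0$ for adjacent curves, because $Y\ne Y^*$. So the claim follows from Step~1, provided that the adjacency graph is connected. When $n=4$ it is the Farey graph. When $n\ge5$, any two curves are joined by a chain in which consecutive curves are disjoint~\cite[\S\,4.1]{FM}. Two disjoint curves have a common neighbor, namely the curve surrounding an arc between punctures that crosses each of them once.

\emph{Step 3.} The flow of a function $H$ admissible at $z$ preserves $Z$ and~$M$, and changes $t_\tau\circ\xi$ at the rate $\{H,t_\tau\}\circ\xi\in R$. Take $H$ with leading term $u^{i+1}$, where $u\in\mathcal V$ and $\{u,dt_\tau\}\ne0$. The rate is then a nonzero multiple of $(\xi^*u)^i$, plus terms of higher order. These $u$ are dense in~$\mathcal V$, and $\xi^*\mathcal V$ is the dual of~$\C^d$. So the rates obtained for $0\le i\le r$ span~$R$. The inverse function theorem, applied to a composition of such flows, completes the proof.
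\end{proof}

The hypotheses will be verified with the aid of a classical rigidity property (cf.~\cite{Hejhal,Luo}).

\begin{lemma}
\label{lem:rigid}
A holomorphic one-parameter family of equations~\eqref{eq:fuchs} with constant irreducible monodromy character, and no scalar local monodromy, is constant.
\end{lemma}

\begin{proof}
The exponents are constant. Locally in the parameter~$\varepsilon$, choose a ratio $f$ of two solutions whose monodromy is independent of~$\varepsilon$. Then $(\partial_\varepsilon f/\partial_xf)\,\partial_x$ is a single-valued holomorphic vector field away from the singular points. Near~$x_i$, a constant M\"obius transformation brings $f$ to one of the forms
\[
(x-x_i)^{\theta_i}h\quad(\theta_i\notin\Z),\qquad
\log(x-x_i)+(x-x_i)^{-|\theta_i|}h\quad(\theta_i\in\Z),
\]
with $h$ holomorphic, and $h(x_i)\ne0$ unless $\theta_i=0$. In either case the vector field extends holomorphically, with the value $-\partial_\varepsilon x_i$ at~$x_i$. The same applies at infinity, in the coordinate~$1/x$. The field vanishes at $0,1,\infty$, so it is zero. Hence $f$, and with it the equation, is independent of~$\varepsilon$.
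\end{proof}

\begin{definition}
\label{def:family}
A \emph{family} is a smooth irreducible variety $S$, with a morphism $S\to\mathcal P_n$ that has finite fibers, such that $S\to\mathcal M_n$ is dominant. It is \emph{nondegenerate} if one of the following holds.
\begin{enumerate}
\item Its image is dense in $\mathcal M_n\times\C^{n-3}\times\Theta$ for some irreducible subvariety $\Theta\subset\C^n$, and if $n=4$, then $\Theta$ is not a single exceptional point.
\item $n=4$, and some member has non-exceptional exponents and a monodromy character with infinite $\Mod$-orbit.
\end{enumerate}
\end{definition}

On the universal cover of a family, monodromy defines a holomorphic map $\mu\colon\tilde S\to X$. It is equivariant for the homomorphism $\pi_1(S)\to\Mod$, whose image has finite index because $S\to\mathcal M_n$ is dominant.

\begin{lemma}
\label{lem:generic}
Let $S$ be nondegenerate. Outside a countable union of proper analytic subsets of~$\tilde S$, the character $\mu$ is general and the differentials of the $t_\sigma\circ\mu$ span the cotangent space.
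\end{lemma}

\begin{proof}
Let $p$ be the local traces belonging to exponents $\theta$, not exceptional if $n=4$. We first check that none of the sets excluded in Definition~\ref{def:general} contains~$X_p$. By gluing representations of pairs of pants, the traces of disjoint curves can be given arbitrary values other than~$\pm2$ on~$X_p$. So for any adjacent pair, $t$ varies independently of $p_1,\dots,p_4$. By~\eqref{eq:kappa}, $\kappa\not\equiv0$, and twisting then shows that $Y\not\equiv Y^*$. If $\bar y\equiv0$ and $\kappa\equiv1$, then \eqref{eq:ybar} and~\eqref{eq:kappa} give $(A,B,C,D)\equiv(0,0,0,4)$. When $n=4$ this has been excluded. When $n\ge5$ it is impossible, since one of $p_1,\dots,p_4$ varies.

For the first assertion it now suffices that $\mu(\tilde S)\cap X_p$ be Zariski dense in one such~$X_p$. In case~(2) it contains an infinite orbit of a subgroup of finite index. This orbit is Zariski dense, since such a subgroup preserves no algebraic curve in the surface~$X_p$ \cite[Thm.~D]{CL}.

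In case~(1), fix a generic $\theta\in\Theta$. Since $\dim(\mathcal M_n\times\C^{n-3})=\dim X_p$, by Lemma~\ref{lem:rigid} it is enough to find one equation with these exponents that is irreducible and has no scalar local monodromy. Fix the $x_i$, and replace $\Pi$ by $\Pi+q\Pi_0$, where $\Pi_0$ has degree $n-4$ and vanishes at no~$x_i$. Scalar monodromy at $x_i$ requires $\theta_i$ to be a nonzero integer. By the Frobenius recurrence, it then imposes an equation of degree exactly $|\theta_i|$ on~$q$. A reducible equation has a solution equal to $\prod(x-x_i)^{(1\pm\theta_i)/2}$ times a polynomial of bounded degree. Take more disjoint closed disks than this bound, avoiding the $x_i$ and the zeros of~$\Pi_0$. One of them contains no zero of the solution~$u$, and at its center $u''/u$ is bounded independently of~$q$. This bounds~$q$. So any sufficiently large $q$ will do.

If the second assertion failed, the constant rank theorem would give a holomorphic disk in $\tilde S$, through a point with general character, on which all $t_\sigma$ are constant. By \eqref{eq:cubic} and~\eqref{eq:rec}, $A,B,C,D$ would be constant for every adjacent pair. So would the roots $2\cos(\phi_1\pm\phi_2)$, $2\cos(\phi_3\pm\phi_4)$ of the quartic~\eqref{eq:kappa}, where $p_i=2\cos\phi_i$, and hence so would the~$p_i$. Every puncture is a hole for some adjacent pair. Thus $\mu$ would be constant on the disk, contrary to Lemma~\ref{lem:rigid}.
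\end{proof}

\section{Key Results}
\label{sec:key}

The first theorem decides, for each individual choice of $a,\alpha,\beta,\gamma,\delta$, whether the connection problem can be solved in closed form in~$q$.

\begin{theorem}
\label{thm:A}
Fix $a\in\C\setminus\{0,1\}$ and the exponents of the Heun equation. Let $f(q)$ be a connection coefficient $W$, or the trace $t_\sigma$ along a curve.
\begin{enumerate}
\item If the exponents are not exceptional, then $f$ is differentially transcendental over $\mathcal F_\vartheta$ for all but two directions~$\vartheta$. In particular, it satisfies no algebraic differential equation over\/ $\C(q)$, nor over the differential field generated by $q$ and finitely many functions $\Gamma(c_0+c_1\sqrt{q+c_2}\,)$.
\item If the exponents are exceptional, then $f$ is differentially algebraic over\/~$\C(q)$. More precisely,
\begin{equation}
\label{eq:closed}
t_\sigma=2\cosh\int\!\sqrt{R_1(q)}\,dq,\qquad
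W^2=R_2(q)\,\bigl(t_\sigma-2\cos\pi(\theta_i+\theta_j)\bigr),
\end{equation}
with $R_1,R_2$ rational. In the second formula $W=\Wr(u_i,u_j)$, and $\sigma$ surrounds the arc that defines it.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\pm\omega$ be the primitive vectors attached to the arc or curve.

(1) Exclude the two directions with $\re(e^{i\vartheta}\omega)=0$, and choose the sign of $\omega$ so that $\re(e^{i\vartheta}\omega)>0$. Suppose $f$ is differentially algebraic over~$\mathcal F_\vartheta$.

If $f=W$, the same is true of $c^{-1}k^{\theta+\theta'}e^{-k\omega/4}W$. Clear denominators in its differential equation, and pass to asymptotic expansions. These may be differentiated termwise, and a nonzero Borel sum has a nonzero expansion. By Lemma~\ref{lem:W}, $\hat G(k)$ is therefore differentially algebraic over the fraction field of the tame series. So is $\hat G(-k)$, and by~\eqref{eq:Wasym}, so is~$\hat P_\omega$. If $f=t_\sigma$, one reaches the same conclusion from~\eqref{eq:floquet}, since $P_\omega\sim\hat P_\omega$ by Watson's lemma.

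The finitely many tame coefficients in the equation for $\hat P_\omega$ lie in $\mathcal R_\Omega$ for some~$\Omega$. By Lemma~\ref{lem:strip} and Proposition~\ref{prop:volterra}, $b_\omega$ extends to an open sector. By Proposition~\ref{prop:sector}, the exponents are exceptional. The statement on gamma functions follows from Example~\ref{ex:gamma}, with $\vartheta$ generic.

(2) Write $t=t_\omega$ and $y_0=t_{\omega'}$, where $\omega,\omega'$ is a basis. Since $V$ is bounded on the line $L$ of Lemma~\ref{lem:strip}, the usual estimate for Hill's equation gives
\[
t=-2\cosh(k\omega/2)+O\bigl(k^{-1}e^{|\re k\omega|/2}\bigr),
\]
and similarly for~$y_0$. By Rouch\'e's theorem, the large zeros of $t^2-4$ lie in pairs near the points $k\omega\in2\pi i\Z$. There $|y_0|$ is large. For exceptional exponents, \eqref{eq:cubic} can be written as
\[
(t^2-4)(y_0^2-4)=(2y_1+ty_0)^2,
\]
so each pair is a double zero. Hence $R_1=(dt/dq)^2/(t^2-4)$ has finitely many poles. It is bounded on the circles $|k\omega|=(2j+1)\pi$, so it is rational. This gives the first formula.

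Put $t_0=2\cos\pi(\theta_i+\theta_j)=\pm2$. At a zero of $W$ the solutions $u_i,u_j$ are proportional, so $t=t_0$. By~\eqref{eq:Wunif}, the large zeros of $W$ are simple, with one near each point of an arithmetic progression in $k\omega$ of step~$4\pi i$. The large zeros of $t-t_0$ are double, with one near each point of a progression of the same step. So the two sets agree, apart from finitely many points. Hence $W^2/(t-t_0)$ has finitely many poles. It grows at most polynomially on the same circles, so it is rational.
\end{proof}

When the singular points move, many more functions can be admitted as coefficients. Let $S$ be a family of dimension~$d$. Derivatives will be taken with respect to any $d$ algebraically independent rational functions on~$S$.

\begin{definition}
A meromorphic function on $\tilde S$ has \emph{finite determination} if its translates under $\pi_1(S)$ span a finite-dimensional space over the field of single-valued meromorphic functions on~$S$. Such functions form a differential ring, whose field of fractions is denoted~$\mathcal E(S)$.
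\end{definition}

\begin{example}
\label{ex:E}
The single-valued functions need not be rational. Thus $e^f$, $\Gamma(f)$ and $\zeta(f)$ lie in $\mathcal E(S)$ for every regular function $f$ on~$S$ for which they are defined. So does ${}_pF_q$, if its parameters and argument are regular functions and the argument avoids the singular points of its differential equation. The reason is that those singular points are fixed, so that in a basis normalized at a fixed ordinary point, the monodromy matrices are entire functions of the parameters. Regular functions can here be replaced by arbitrary algebraic functions, on replacing $S$ by a finite unramified cover of a Zariski open subset. By Lemma~\ref{lem:generic}, this preserves nondegeneracy.
\end{example}

\begin{theorem}
\label{thm:B}
On a nondegenerate family $S$ of equations with $n\ge4$ singular points, every trace $t_\tau$ and every connection coefficient is differentially transcendental over~$\mathcal E(S)$. That is, it and all its partial derivatives are algebraically independent over this field.
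\end{theorem}

\begin{proof}
Shrink $S$ so that the $d$ chosen functions are local coordinates everywhere. Suppose that
\begin{equation}
\label{eq:pde}
\sum_iF_i\,\mathfrak m_i(t_\tau)=0,
\end{equation}
where the $\mathfrak m_i$ are distinct monomials in the derivatives of order at most $r$, with $r\ge1$, and the $F_i\not\equiv0$ have finite determination. Let $\mathbf f$ be a column vector whose $N$ entries are a basis for the span of all translates of the~$F_i$. For $g\in\pi_1(S)$ one has $\mathbf f\circ g=M_g\mathbf f$, with $M_g$ single-valued, and $M_{gh}=M_gM_h$.

Choose $o\in\tilde S$ as in Lemma~\ref{lem:generic}. Since $\pi_1(S)$ is countable, one may also require that $\mathbf f$, all the~$M_g$, and the coordinates of the $F_i$ in the basis be holomorphic at~$o$, and that $F_i(o)\ne0$. Then $\chi(g)=M_g(o)$ is a representation, and $F_i(go)=L_i(\chi(g))$ for certain linear functions~$L_i$. Let $\xi$ be the $r$-jet of $\mu$ at~$o$. Evaluating~\eqref{eq:pde} at the points $go$ shows that
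\[
(M,\xi')\longmapsto\sum_iL_i(M)\,\mathfrak m_i(t_\tau\circ\xi')
\]
vanishes on the orbit of $(1,\xi)$ in $GL(N,\C)\times J$, and so on its Zariski closure. The singular locus of this closure is a proper invariant closed subset, so it does not contain $(1,\xi)$. The irreducible component $Z$ through $(1,\xi)$ is invariant under a subgroup $\mathcal G$ of finite index. By Proposition~\ref{prop:jets}, the nonzero polynomial $\sum F_i(o)\mathfrak m_i$ vanishes on an open subset of~$R$, which is absurd.

Now let $W=\Wr(u_i,u_j)$. It is not identically zero, since at a general character the monodromies at the two ends of the arc have no common eigenvector, by~\eqref{eq:kappa}. Choose a curve $\sigma$ that crosses the arc once, and $g\in\pi_1(S)$ with image $T_\sigma^m$, $m\ge1$. Continuation along $g^{\pm1}$ winds the arc $m$ times around~$\sigma$, in opposite senses. So if $M_\sigma$ is the monodromy along $\sigma$, suitably oriented and based at the crossing,
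\[
W\circ g^{\pm1}=c_\pm\Wr(u_i,M_\sigma^{\pm m}u_j).
\]
The factors $c_\pm$ account for the turning of the arc at its ends. They are products of integer powers of $-e^{i\pi\theta_i}$ and $-e^{i\pi\theta_j}$. By the Cayley--Hamilton theorem,
\[
c_+^{-1}\,W\circ g+c_-^{-1}\,W\circ g^{-1}=\tr(M_\sigma^m)\,W.
\]
The field $\mathcal E(S)$ is stable under translation. If $W$ were differentially algebraic over it, so would be its translates, and hence $\tr(M_\sigma^m)$. But this is a nonconstant polynomial in~$t_\sigma$.
\end{proof}

\begin{corollary}
\label{cor:closed}
On a nondegenerate family of dimension~$d$, no connection coefficient can be obtained, even locally, from elements of $\mathcal E(S)$ by finitely many of the following operations:
\begin{enumerate}
\item rational operations and differentiation;
\item taking a solution of a nontrivial algebraic equation, or algebraic ordinary or partial differential equation, whose coefficients have already been obtained;
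\item substitution in an analytic function whose partial derivatives of all orders generate a field of finite transcendence degree over\/~$\C$;
\item substitution in an arbitrary analytic function of fewer than $d$ variables.
\end{enumerate}
\end{corollary}

\begin{proof}
Each operation preserves differential algebraicity over $\mathcal E(S)$. For (1) and~(2) this was recalled in \S\,\ref{sec:basic}. For (3) and~(4) it follows by the counting argument of Hilbert and Ostrowski~\cite{Ostrowski}. The derivatives of order at most $r$ of $\Psi(f_1,\dots,f_m)$ are polynomials in those of the~$f_i$, and in those of $\Psi$ evaluated at $(f_1,\dots,f_m)$. The former have transcendence degree $O(r^{d-1})$. The latter have transcendence degree $O(1)$ in case~(3), and $O(r^m)$ with $m\le d-1$ in case~(4).
\end{proof}

\section{The Heun and Lam\'e Cases}

In the notation of~\eqref{eq:heun}, the exceptional exponents are those for which
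\[
\gamma,\ \delta,\ \epsilon,\ \alpha-\beta\in\Z+\tfrac12,
\qquad\text{or}\qquad
\gamma,\delta,\epsilon\in\Z\ \text{ and }\ \alpha,\beta\in\Z+\tfrac12.
\]
The condition does not involve~$a$. So by Theorem~\ref{thm:A}, no further solvable cases occur at special positions of the fourth singular point, such as the harmonic and equianharmonic ones. Parity matters: with $\gamma=\delta=\epsilon=1$, the choice $(\alpha,\beta)=(\frac12,\frac32)$ is exceptional, and the choice $(1,1)$ is not.

The Lam\'e equation has exponent differences $\frac12,\frac12,\frac12,\nu+\frac12$. Theorem~\ref{thm:A} therefore supplies a converse to Hermite's solution of it.

\begin{corollary}
For any period lattice, any primitive period and any $\nu\in\C$, the Hill discriminant of $\psi''=[\nu(\nu+1)\wp(z)-E]\psi$ satisfies an algebraic differential equation in $E$ if and only if $\nu$ is an integer.
\end{corollary}

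Theorem~\ref{thm:B} applies in three situations of practical interest.

First, take $S=\mathcal P_n$, so that $d=3n-6$. For the Heun equation $d=6$, and Corollary~\ref{cor:closed} allows arbitrary functions of five variables, nested to any depth. These include $\Gamma$, and ${}_2F_1$ as a function of all four of its arguments. By contrast, \eqref{eq:gauss} expresses a function of three variables through a function of one.

Second, fix the exponents. When $n=4$ and they are not exceptional, no formula in $a,q$ can be built from $\mathcal E(S)$, abelian functions, and arbitrary functions of one variable. When $n\ge5$ the corresponding statement holds for \emph{all} exponents. There is no analogue of~\eqref{eq:exceptional}.

Third, let the six Heun parameters be algebraic functions of fewer variables, with $a$ not constant. Definition~\ref{def:family}(2) shows that such a family can have a closed-form connection formula only if its exponents are exceptional, or its monodromy characters have finite orbits. The latter possibility includes the equations with polynomial solutions or an apparent singular point. All finite orbits were classified by Lisovyy and Tykhyy~\cite{LT}.

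\subsection*{Some notes on earlier work}

The first formula in~\eqref{eq:closed} is due to Takemura~\cite{Tak1,Tak2}, in a more explicit form. Its proof was included to make the dichotomy self-contained. The new assertion of Theorem~\ref{thm:A} is part~(1).

Lemma~\ref{lem:strip} is a version, uniform in the direction, of the Borel summability of Liouville--Green expansions in a strip~\cite{DLS}. The continuation of Borel transforms through Volterra equations is a standard device in the summation of formal solutions of differential equations; cf.~\cite{Braaksma}. The analysis of the four-punctured sphere by Gaiotto, Moore and Neitzke~\cite{GMN} leads one to expect a Stokes phenomenon in every lattice direction. Proposition~\ref{prop:sector} proves that the singular directions are dense, for each single period and all non-exceptional parameters, without locating any singularity.

The exceptional set~\eqref{eq:exceptional} corresponds to the Picard case of the sixth Painlev\'e equation. Cantat and Loray~\cite{CL} used the action of $\Mod$ to prove that equation irreducible in all other cases, and Bl\'azquez-Sanz, Casale and D\'iaz Arboleda~\cite{BCD} included its dependence on parameters. When $n=4$ and $\chi$ is trivial, Proposition~\ref{prop:jets} is close in content to their results, though its proof does not use the classification of Lie pseudogroups. The passage from Dehn twists to twist flows follows an idea of Goldman~\cite{Goldman97}.

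\subsection*{A final note}

Nothing here conflicts with the formulas of \cite{BILT,LN,SS}, or lessens their value for computation. The formula of~\cite{BILT} multiplies a gamma quotient of the type~\eqref{eq:gauss} by the exponential of derivatives of a classical conformal block, which is a function of six variables. Corollary~\ref{cor:closed} shows that a new function of at least six variables cannot be avoided.

\end{document}
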